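\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\Mo}{\mathcal{M}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[A short proof of local operator sampling]{A short proof of the local sampling theorem for operators with bandlimited Kohn-Nirenberg symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krahmer and Pfander showed that an operator whose Kohn-Nirenberg symbol is bandlimited to a compact set of area less than one can be approximated, on any region of the time-frequency plane, from local Gabor coefficients of its response to a truncated and mollified delta train. We give a short and self-contained proof.

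Each coefficient of the reconstruction is the pairing of the test signal with a single wave packet, and so depends on the test signal only locally. One application of Young's inequality turns this into the operator estimate. The exact reconstruction formula follows from Poisson summation and a Fourier series, and the existence of suitable weights from one Vandermonde determinant.\\[.2cm]
{\it Keywords.} Operator identification, Kohn-Nirenberg symbol, time-frequency localization, Gabor frames.\\[.1cm]
{\it 2020 Mathematics Subject Classification.} Primary 94A20; Secondary 41A35, 42C15, 47G30.
\end{abstract}
\maketitle

\section{Introduction}

A wireless channel delivers a mixture of delayed and Doppler shifted copies of the transmitted signal. To learn the mixture, one sends a known test signal and records the response. If the delays and Doppler shifts lie in a compact set $M$, the channel is an operator whose Kohn-Nirenberg symbol is bandlimited to $M$.

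Kailath \cite{Kai} and Bello \cite{Bel} predicted that one test signal suffices when $M$ has area less than one. This was proved by Kozek and Pfander \cite{KoP} for rectangles and by Pfander and Walnut \cite{PW06} in general. Reconstruction formulas followed in \cite{Pfa,PW16}; see \cite{WPK} for a survey. The test signals in these papers are periodically weighted delta trains, which have infinite duration and bandwidth.

Krahmer and Pfander \cite{KP} made the theory local. Their main result, the local sampling theorem \cite[Theorem 3.6]{KP}, allows one to truncate the delta train, to mollify it, and to keep only those coefficients of the response which belong to a region $S$ of the time-frequency plane. The operator built from these coefficients is close to the true one on all functions localized well inside $S$. The argument in \cite{KP}, which is the only one we know of, estimates the effect of each of the three modifications on the symbol and then passes from symbols to operators. It draws on modulation space theory, the Zak transform, the reconstruction theorem of \cite{PW16}, and the existence of finite Gabor frames in general linear position \cite{LPW}.

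The proof given here requires none of these results, and it never estimates the symbol of the error. We write the error as a sum of time-frequency translates of finitely many fixed operators and observe that the coefficients in this sum are small inside $S$. All three modifications are then handled by one lemma. The same argument yields the three companion results \cite[Theorems 3.3--3.5]{KP}.

Section~\ref{sec:background} fixes the terminology and Section~\ref{sec:results} states the theorems. Section~\ref{sec:local} shows that locally small coefficients give a locally small operator. Section~\ref{sec:identifier} compares the responses to the ideal and the localized test signal. Section~\ref{sec:recovery} derives the reconstruction formula and completes the proofs.

\section{Background}\label{sec:background}

\subsection{Symbols and spreading functions}
We write $\widehat f(\xi)=\int f(x)e^{-2\pi ix\xi}dx$, $\Tr_tf=f(\cdot-t)$, $\Mo_\nu f=e^{2\pi i\nu(\cdot)}f$, and $\pi(z)=\Tr_t\Mo_\nu$ for $z=(t,\nu)$. Pairings $\langle\cdot,\cdot\rangle$ are antilinear in the second entry. The short-time Fourier transform is $V_\phi f(x,\xi)=\langle f,\Mo_\xi\Tr_x\phi\rangle$. In any dimension it is a Schwartz function if $f$ and $\phi$ are \cite[Theorem 11.2.5]{Gro01}.

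The kernel $\kappa_H$ and the Kohn-Nirenberg symbol $\sigma_H$ of an operator $H$ are defined by
\[
Hf(x)=\int\kappa_H(x,y)f(y)\,dy=\int\sigma_H(x,\xi)\widehat f(\xi)e^{2\pi ix\xi}\,d\xi .
\]
The translate $H^z=\pi(z)H\pi(z)^*$ has symbol $\sigma_H(\cdot-z)$. The spreading function of $H$ is the distribution
\[
\eta_H(t,\nu)=e^{2\pi it\nu}\iint\sigma_H(x,\xi)e^{-2\pi i(x\nu-t\xi)}\,dx\,d\xi .
\]
For compact $M\subseteq\R^2$, the operator Paley-Wiener space $OPW(M)$ consists of the bounded operators on $L^2(\R)$ with $\supp\eta_H\subseteq M$. Their symbols are bounded.\footnote{For a Gaussian $g_0$, the bounded function $z\mapsto\langle H\pi(z)g_0,\pi(z)g_0\rangle$ is the convolution of $\sigma_H$ with a complex Gaussian. The Fourier transform of the latter has no zeros and $\sigma_H$ is bandlimited, so a further convolution with a Schwartz function returns $\sigma_H$.} Since $\eta_H$ has compact support, it is a continuous linear functional on $C^\infty(\R^2)$. The operators $H$ and $H^*$ preserve $\Sc(\R)$, and $H$ acts on tempered distributions by
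\begin{equation}\label{eq:spread}
\langle Hy,h\rangle=\langle y,H^*h\rangle=\eta_H\big(z\mapsto\langle\pi(z)y,h\rangle\big),\qquad y\in\Sc'(\R),\ h\in\Sc(\R).
\end{equation}
We recall that a compactly supported distribution annihilates every smooth function which vanishes on its support together with all derivatives \cite[Theorem 2.3.3]{Hor}.

\subsection{Sampling with weighted delta trains}
Let $L\in\N$ and $T,\Omega>0$ satisfy $T\Omega=1/L$. For an $L$-periodic sequence $s$, the Poisson summation formula reads
\begin{equation}\label{eq:poisson}
\sum_{p\in\Z}s_p\delta_{pT}=\frac1T\sum_{n\in\Z}\Big(\frac1L\sum_{p=0}^{L-1}s_pe^{2\pi inp/L}\Big)e^{-2\pi in\Omega(\cdot)} .
\end{equation}
Let $R$ be a translate of $[0,T]\times[0,\Omega]$ containing the origin. For $\delta>0$ put $Q=R+(-\delta,\delta)^2$, and write $z_{kn}=(kT,n\Omega)$. The following definition records the setup of \cite{PW06,PW16,KP}.

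\begin{definition}
A sampling scheme for $M$ consists of $L,T,\Omega,R,\delta$ as above, a list of distinct pairs $(k_j,n_j)\in\Z^2$, $0\le j<J$, which includes every $(k,n)$ such that $Q+z_{kn}$ meets $M$, and $L$-periodic sequences $\{c_q\}_q$, $\{b_{jq}\}_q$ such that
\begin{equation}\label{eq:dual}
B_j(k,n):=\frac1L\sum_{q=0}^{L-1}b_{jq}\,c_{q-k}\,e^{2\pi in(q-k)/L}
\quad\text{satisfies}\quad B_j(k_{j'},n_{j'})=\delta_{jj'} .
\end{equation}
Its identifier is $w=\sum_{n\in\Z}c_n\delta_{nT}$.
\end{definition}

Condition \eqref{eq:dual} forces $J\le L$. The sums over $j$ below can be padded with zero terms to have length $L$, as in \cite{KP}.

\begin{proposition}\label{prop:scheme}
Let $M$ be compact with Lebesgue measure $|M|<1$, and take any $\delta>0$ with $|M+[-\delta,\delta]^2|<1$. For every sufficiently large $L$, prime or not, there is a sampling scheme for $M$ with $T=\Omega=L^{-1/2}$ and $c_q=e^{iq^2}$ for $0\le q<L$.
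\end{proposition}

This is usually deduced from the theorem that, for suitable $c\in\mathbb C^L$, any $L$ of the cyclic time-frequency shifts of $c$ are linearly independent. That theorem is due to Lawrence, Pfander and Walnut \cite{LPW} for prime $L$, and to Malikiosis \cite{Mal} for all $L$. Weights of the form $\zeta^{q^2}$ appear in \cite[Corollary 5.2]{Mal}. We shall see in Section~\ref{sec:recovery} that the strict inequality $|M|<1$ leaves room to avoid the cyclic wrap-around, after which a single Vandermonde determinant suffices.

\section{Main Results}\label{sec:results}

\subsection{Local representations}
Fix $g\in\Sc(\R)$ and a lattice $\Gamma\subseteq\R^2$ such that $\{\pi(\gamma)g\}_{\gamma\in\Gamma}$ is a tight frame for $L^2(\R)$ with frame bound $1$. Throughout, $\epsilon\in(0,1)$, $\mu>0$, and $S\subseteq\R^2$ is arbitrary. We put $S-B(d)=(S^c+B(d))^c$, where $B(d)$ is the ball of radius $d$ about the origin.

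\begin{definition}[\cite{KP}]
A function $f\in L^2(\R)$ is $\epsilon$--time-frequency localized on $U\subseteq\R^2$ if $\sum_{\gamma\in\Gamma\setminus U}|\langle f,\pi(\gamma)g\rangle|^2\le\epsilon^2\|f\|_2^2$.
\end{definition}

The three approximation theorems below share the conclusion
\begin{equation}\label{eq:goal}
\begin{gathered}
\|Hf-\widetilde Hf\|_2\le C\,\epsilon\,\mu\,\|f\|_2\\
\text{for all $f$ that are $\epsilon$--time-frequency localized on $S-B(d(\epsilon))$,}
\end{gathered}
\end{equation}
where $d(\epsilon)=o(\epsilon^{-1/k})$ as $\epsilon\to0$ for every $k\in\N$. The constant $C$ and the function $d$ depend only on the \emph{fixed data}. These are $M$, the frame and, where they occur, the sampling scheme, the windows $r,\phi$, the rates $\beta_1,\beta_2$ and the bound $A$ introduced below. In particular, $C$ and $d$ do not depend on $S$, $H$, $\mu$, or the choice of the test signal, and $C$ does not depend on $\epsilon$.

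\begin{theorem}[{\cite[Theorem 3.3]{KP}}]\label{thm:symbol}
Let $M$ be compact. If the symbols of $H,\widetilde H\in OPW(M)$ are bounded by $\mu$ and $\|\sigma_H-\sigma_{\widetilde H}\|_{L^\infty(S)}\le\epsilon\mu$, then \eqref{eq:goal} holds.
\end{theorem}

For the remaining theorems let $|M|<1$, and fix any sampling scheme for $M$. Given $I_1,I_2\subseteq\R$, possibly unbounded, with $S\subseteq I_1\times I_2$, the test signal is
\[
\widetilde w=\sum_{nT\in I_1}c_n\,\varphi(\cdot-nT),
\]
where the mollifier $\varphi$ satisfies one of the following conditions:
\begin{enumerate}
\item[(i)] $\varphi$ is a distribution supported in $[-\delta,\delta]$, with $|\widehat\varphi|\le1$ on $\R$ and $|\widehat\varphi-1|\le\epsilon$ on $I_2$;
\item[(ii)] $\varphi$ is a measure of total variation at most $A$, with $\widehat\varphi\equiv1$ on $I_2$.
\end{enumerate}
For bounded $I_1$ and $I_2$, a narrow nonnegative bump of integral one satisfies (i) and gives $\widetilde w\in C_c^\infty(\R)$.

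By \emph{windows} we mean $r,\phi\in\Sc(\R)$ such that $W(t,\nu)=r(t)\widehat\phi(\nu)$ vanishes outside $Q$. Windows with the partition of unity properties required below are obtained by normalizing bump functions.

\begin{theorem}[{\cite[Theorem 3.4]{KP}}]\label{thm:trunc}
Let the windows satisfy $\sum_kr(t-kT)\equiv1\equiv\sum_n\widehat\phi(\nu-n\Omega)$. If $H\in OPW(M)$ and $\|\sigma_H\|_\infty\le\mu$, then \eqref{eq:goal} holds for the operator $\widetilde H$ with distributional kernel
\begin{multline}\label{eq:kernel}
\kappa_{\widetilde H}(x+t,x)=T\sum_{j=0}^{J-1}r(t-k_jT)\,e^{2\pi in_j\Omega x}\\
\times\sum_{q\in\Z}b_{jq}\,(H\widetilde w)\big(t-(k_j-q)T\big)\,\phi\big(x+(k_j-q)T\big).
\end{multline}
\end{theorem}

\subsection{Local sampling}
For oversampling rates $\beta_1\ge1+2\delta/\Omega$ and $\beta_2\ge1+2\delta/T$, let
\[
\Lambda=\frac{LT}{\beta_1}\Z\times\frac{L\Omega}{\beta_2}\Z=\frac1{\beta_1\Omega}\Z\times\frac1{\beta_2T}\Z .
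\]
From the Gabor coefficients of a response $y\in\Sc'(\R)$ we form
\begin{equation}\label{eq:coeff}
a_{j\lambda}(y)=\sum_{q\in\Z}b_{jq}\,\phi\big(u+(k_j-q)T\big)\,\langle y,\Tr_{qT}\Mo_v\overline r\rangle,\qquad\lambda=(u,v)\in\Lambda .
\end{equation}
The corresponding building blocks for the symbol are
\[
\Phi_{j\lambda}(x,\xi)=e^{2\pi i(xn_j\Omega-\xi k_jT-n_jk_j/L)}\,V_\phi r(x-u-k_jT,\ \xi-v+n_j\Omega).
\]

\begin{theorem}[{\cite[Theorem 3.5]{KP}}]\label{thm:exact}
Let the windows be such that $r$ and $\widehat\phi$ are real and $\sum_kr(t-kT)^2\equiv1\equiv\sum_n\widehat\phi(\nu-n\Omega)^2$. Then every $H\in OPW(M)$ satisfies
\[
\sigma_H=\frac{LT}{\beta_1\beta_2}\sum_{j=0}^{J-1}\sum_{\lambda\in\Lambda}a_{j\lambda}(Hw)\,\Phi_{j\lambda},
\]
with absolute and locally uniform convergence.
\end{theorem}

We can now state the main theorem.

\begin{theorem}[Local sampling theorem, {\cite[Theorem 3.6]{KP}}]\label{thm:main}
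Let the windows be as in Theorem~\ref{thm:exact}. If $H\in OPW(M)$ and $\|\sigma_H\|_\infty\le\mu$, then \eqref{eq:goal} holds for the operator $\widetilde H$ with symbol
\[
\sigma_{\widetilde H}=\frac{LT}{\beta_1\beta_2}\sum_{j=0}^{J-1}\ \sum_{\lambda\in\Lambda\cap S}a_{j\lambda}(H\widetilde w)\,\Phi_{j\lambda}.
\]
\end{theorem}

\begin{remark}
Our wording differs from that of the arXiv version of \cite{KP}, whose numbering we use, in three respects.

(a) The statements there ask for $\varphi\ge0$ and $\widehat\varphi\equiv1$ on $I_2$. A bound on the size of $\varphi$ has to be understood: if $I_2$ stays away from $0$, one could otherwise add to $\varphi$ arbitrarily large nonnegative functions with spectrum outside $I_2$. With such a bound, the condition is a case of (ii). The proof in \cite{KP} works with Schwartz functions satisfying (i). We cover both.

(b) The coefficients in \cite[Theorems 3.5 and 3.6]{KP} are printed with $-u-k_jT$ where \eqref{eq:coeff} has $u+k_jT$. This sign has to be corrected, or else the coefficient used at time $u$ would be computed from the response near $-u$. The index $n_j$ in those two theorems is our $-n_j$. The factor $T$ in \eqref{eq:kernel} becomes the printed $LT$ if $b_{jq}$ is divided by $L$. In Theorem~\ref{thm:main} we take the windows of Theorem~\ref{thm:exact}, as the proof in \cite{KP} does.

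(c) As in the proofs in \cite{KP}, the constants depend on the fixed data, and the reconstructed operators are bandlimited to the closure of $\bigcup_j(Q+z_{k_jn_j})$, but in general not to $M$ itself.
\end{remark}

\section{Local estimates for sums of translated operators}\label{sec:local}

From now on $C$ denotes a constant, and $\rho:[0,\infty]\to[0,\infty)$ denotes a nonincreasing function with $\rho(s)=O(s^{-N})$ for all $N$ and $\rho(\infty)=0$. Both may change at each occurrence, but they depend only on the fixed data. We put
\[
D(z)=\operatorname{dist}(z,S^c).
\]
If $X$ is a lattice in $\R^n$ with counting measure, or $\R^n$ with Lebesgue measure, then for each $\rho$ there is a function $\rho_1$ of the same kind with
\begin{equation}\label{eq:tail}
\int_{\{\lambda\in X:\ |\lambda-z|\ge s\}}\rho(|\lambda-z|)\,d\lambda\le\rho_1(s),\qquad z\in\R^n,\ s\ge0 .
\end{equation}

The next lemma is an almost diagonalization argument in the manner of \cite{Gro06}. It keeps the idea of separating near from distant translates from the proof of \cite[Theorem 4.2]{KP}, but applies it to arbitrary coefficients. For the general theory of such sums of operators, see \cite{Skr}.

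\begin{lemma}\label{lem:sum}
Fix an operator $P$ with kernel in $\Sc(\R^2)$, and let $X\subseteq\R^2$ be as above. If $|\alpha(\lambda)|\le C\epsilon+\rho(D(\lambda))$ for almost all $\lambda\in X$, then $E=\int_X\alpha(\lambda)P^\lambda\,d\lambda$ converges absolutely in the weak sense to a bounded operator. Moreover, $\|Ef\|_2\le C\epsilon\|f\|_2$ whenever $f$ is $\epsilon$--time-frequency localized on $S-B(d(\epsilon))$, with a function $d$ as in \eqref{eq:goal}.
\end{lemma}

\begin{proof}
Up to a phase and a linear change of variables, $\langle P\pi(z)g,\pi(z')g\rangle$ is a short-time Fourier transform of $\kappa_P$, so it decays rapidly in $(z,z')$. Taking $z=\gamma-\lambda$ and $z'=\gamma'-\lambda$ gives
\[
|\langle P^\lambda\pi(\gamma)g,\pi(\gamma')g\rangle|\le\rho(|\gamma-\lambda|)\,(1+|\gamma-\gamma'|)^{-3}.
\]
Next,
\[
m(\gamma):=\int_X|\alpha(\lambda)|\,\rho(|\gamma-\lambda|)\,d\lambda\le C\epsilon+\rho(D(\gamma)).
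\]
Indeed, $D(\lambda)\ge D(\gamma)/2$ when $|\gamma-\lambda|\le D(\gamma)/2$, and for the other $\lambda$ we use $|\alpha|\le C$ and \eqref{eq:tail}. Expand $f,h\in L^2(\R)$ in the frame, with coefficients $f_\gamma=\langle f,\pi(\gamma)g\rangle$ and $h_{\gamma}=\langle h,\pi(\gamma)g\rangle$. By Young's inequality,
\[
\int_X|\alpha(\lambda)\langle P^\lambda f,h\rangle|\,d\lambda
\le\sum_{\gamma,\gamma'\in\Gamma}\frac{m(\gamma)|f_\gamma||h_{\gamma'}|}{(1+|\gamma-\gamma'|)^3}
\le C\,\|\{m(\gamma)f_\gamma\}\|_{\ell^2}\|h\|_2 .
\]
Since $m\le C$, the operator $E$ is well defined and bounded.

Let $f$ be $\epsilon$--time-frequency localized on $S-B(d)$. On this set $D\ge d$, and outside it $\{f_\gamma\}$ has norm at most $\epsilon\|f\|_2$. Hence
\[
\|Ef\|_2\le\big(C\epsilon+\rho(d)\big)\|f\|_2 .
\]
Let $d(\epsilon)$ be the least positive integer $d$ with $\rho(d)\le\epsilon$. If $d(\epsilon)>1$, then $\epsilon<\rho(d(\epsilon)-1)\le C_N\,d(\epsilon)^{-N}$. Thus $d(\epsilon)=O(\epsilon^{-1/N})$ for every $N$, which is the required growth.
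\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symbol}]
Fix $\sigma_P\in\Sc(\R^2)$ whose Fourier transform equals one on a sufficiently large ball, depending on $M$. Then $\sigma=\sigma_H-\sigma_{\widetilde H}$ satisfies $\sigma=\sigma*\sigma_P$, that is, $H-\widetilde H=\int_{\R^2}\sigma(\lambda)P^\lambda d\lambda$. As $|\sigma|/\mu\le\epsilon+2e^{-D}$ almost everywhere, Lemma~\ref{lem:sum} applies.
\end{proof}

\section{Responses to localized identifiers}\label{sec:identifier}

By a \emph{packet at $z\in\R^2$} we mean a function $\pi(z)h_0$, where $h_0$ lies in a bounded subset of $\Sc(\R)$ that depends only on the fixed data. If $h$ is a packet at $(x,\xi)$, then
\begin{equation}\label{eq:packet}
|h(t)|\le\rho(|t-x|),\qquad|\widehat h(\nu)|\le\rho(|\nu-\xi|).
\end{equation}
Packets are a smooth form of time-frequency molecules, and the following lemma is an elementary case of the known fact that pseudodifferential operators preserve these; compare \cite{Gro06}.

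\begin{lemma}\label{lem:packet}
If $H\in OPW(M)$, $\|\sigma_H\|_\infty\le\mu$, and $h$ is a packet at $z$, then $\mu^{-1}H^*h$ is a packet at $z$.
\end{lemma}

\begin{proof}
The hypotheses on $H$ are invariant under translation of the symbol, so we may take $z=0$. By Bernstein's inequality, each derivative of $\sigma_H/\mu$ has a bound depending only on its order and on $M$. Now
\[
\widehat{H^*h}(\xi)=\int\overline{\sigma_H(x,\xi)}\,h(x)\,e^{-2\pi ix\xi}\,dx .
\]
Differentiating in $\xi$ and integrating by parts in $x$ bounds every Schwartz seminorm of $\mu^{-1}\widehat{H^*h}$.
\end{proof}

\begin{lemma}\label{lem:signal}
If $h$ is a packet at $z$, then
\[
|\langle w,h\rangle|\le C\qquad\text{and}\qquad|\langle w-\widetilde w,h\rangle|\le C\epsilon+\rho(D(z)).
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:packet}. For the second, write $z=(x,\xi)$, $h=\pi(z)h_0$ and $D=D(z)$. Since $S\subseteq I_1\times I_2$, we have $(x-D,x+D)\subseteq I_1$ and $(\xi-D,\xi+D)\subseteq I_2$.

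In case (i), formula \eqref{eq:poisson} gives $w=\sum_nc'_ne^{2\pi in\Omega(\cdot)}$ with a bounded sequence $c'$. Therefore
\[
w-\widetilde w=\sum_{n\in\Z}c'_n\big(1-\widehat\varphi(n\Omega)\big)e^{2\pi in\Omega(\cdot)}+\sum_{nT\notin I_1}c_n\Tr_{nT}\varphi .
\]
Fix $\chi\in C_c^\infty(\R)$ equal to one near $[-\delta,\delta]$. As $\varphi=\chi\varphi$ and $|\widehat\varphi|\le1$,
\[
|\langle\Tr_{nT}\varphi,h\rangle|\le\big\|(\chi\,\Tr_{x-nT}h_0)^\wedge\big\|_{L^1}\le\rho(|nT-x|).
\]
The last step holds because this $L^1$ norm is controlled by the $C^2$ norm of $\Tr_{x-nT}h_0$ on $\supp\chi$. Together with \eqref{eq:packet}, this bounds $|\langle w-\widetilde w,h\rangle|$ by
\[
\epsilon\sum_{n\in\Z}\rho(|n\Omega-\xi|)+\sum_{|n\Omega-\xi|\ge D}\rho(|n\Omega-\xi|)+\sum_{|nT-x|\ge D}\rho(|nT-x|),
\]
and \eqref{eq:tail} gives the claim.

In case (ii), write
\[
w-\widetilde w=\sum_{nT\notin I_1}c_n\delta_{nT}+y,\qquad y=\sum_{nT\in I_1}c_n\Tr_{nT}(\delta_0-\varphi).
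\]
The first sum contributes at most $\rho(D)$, as before. The bound on the total variation gives $|\langle y,\pi(z)h_0\rangle|\le C\sup_t(1+t^2)|h_0(t)|$, which suffices for $D\le1$. If $D=\infty$, then $y=0$. Otherwise, fix $\chi\in C_c^\infty(-1,1)$ equal to one near $0$ and multiply $\widehat h_0$ by $1-\chi(\cdot/D)$. This leaves the pairing with $y$ unchanged, since $\widehat\varphi=1$ on $(\xi-D,\xi+D)$, and it makes each Schwartz seminorm of $h_0$ of size $O(D^{-N})$ for all $N$.
\end{proof}

We apply the two lemmas to the coefficients \eqref{eq:coeff}. For any windows, $a_{j\lambda}(y)=\langle y,\psi_{j\lambda}\rangle$ with
\[
\psi_{j\lambda}=\sum_{q\in\Z}\overline{b_{jq}\,\phi\big(u+(k_j-q)T\big)}\ \Tr_{qT}\Mo_v\overline r .
\]
This is a packet at $\lambda=(u,v)$. Indeed, $\pi(\lambda)^*\psi_{j\lambda}$ is a sum of the functions $\Tr_{qT-u}\overline r$, whose seminorms grow polynomially in $|qT-u|$, with coefficients bounded by $\rho(|qT-u|)$. Since $a_{j\lambda}(Hy)=\langle y,H^*\psi_{j\lambda}\rangle$, Lemmas~\ref{lem:packet} and \ref{lem:signal} yield
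\begin{equation}\label{eq:key}
|a_{j\lambda}(Hw)|\le C\mu,\qquad
|a_{j\lambda}(Hw)-a_{j\lambda}(H\widetilde w)|\le\mu\big(C\epsilon+\rho(D(\lambda))\big).
\end{equation}

\section{Recovery of bandlimited operators from Gabor coefficients}\label{sec:recovery}

We first construct the weights.

\begin{proof}[Proof of Proposition~\ref{prop:scheme}]
List exactly those pairs for which $Q+z_{kn}$ meets $M$. The corresponding cells $R+z_{kn}$ have area $1/L$ and disjoint interiors, and they lie in $M+[-\delta-T,\delta+T]^2$. By compactness, the measure of this set tends to $|M+[-\delta,\delta]^2|<1$ as $L\to\infty$. Also $K:=\max_j\max(|k_j|,|n_j|)=O(\sqrt L)$. Hence $J+2K<L$ for large $L$.

Sequences $b_j$ with \eqref{eq:dual} exist if the $L\times J$ matrix with entries $c_{q-k_j}e^{2\pi in_j(q-k_j)/L}$ has rank $J$. In the rows $q=K,\dots,K+J-1$ we have $0\le q-k_j<L$, so the entries there are
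\[
e^{iq^2}\cdot\zeta_j^{\,q}\cdot e^{ik_j^2-2\pi in_jk_j/L},\qquad\zeta_j=e^{2\pi in_j/L-2ik_j}.
\]
Up to nonzero row and column factors, these rows form a Vandermonde matrix. Its nodes are distinct: $\zeta_j=\zeta_{j'}$ forces $k_j=k_{j'}$ because $\pi$ is irrational, and then $n_j=n_{j'}$ because $2K<L$.
\end{proof}

To treat Theorems~\ref{thm:trunc}--\ref{thm:main} together, we allow a second pair $r_1,\phi_1\in\Sc(\R)$ for the synthesis. We assume that $W$ and $W_1(t,\nu)=r_1(t)\widehat\phi_1(\nu)$ are supported in a common translate of $[0,\beta_2T]\times[0,\beta_1\Omega]$, and that
\begin{equation}\label{eq:partition}
\sum_{k,n\in\Z}(WW_1)(z-z_{kn})\equiv1 .
\end{equation}
In Theorems~\ref{thm:exact} and \ref{thm:main} this holds with $r_1=r$ and $\phi_1=\phi$. Define
\[
Pf=r_1*(\phi_1f)=\int W_1(z)\,\pi(z)f\,dz,\qquad P_{j\lambda}=\Tr_{k_jT}\,P^\lambda\,\Mo_{n_j\Omega}.
\]
Up to a unimodular factor, $P_{j\lambda}$ is the translate by $\lambda$ of $P_{j0}$, whose kernel is a Schwartz function. So Lemma~\ref{lem:sum} applies to sums of the $P_{j\lambda}$. With $S=\emptyset$ it shows that they converge for all bounded coefficients.

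Step 1 of the next proof is the counterpart of the Zak transform computation in \cite{PW16,KP}. By \eqref{eq:spread}, it only has to be carried out for a single time-frequency shift.

\begin{proposition}\label{prop:exact}
Every $H\in OPW(M)$ satisfies
\[
H=\frac{LT}{\beta_1\beta_2}\sum_{j=0}^{J-1}\sum_{\lambda\in\Lambda}a_{j\lambda}(Hw)\,P_{j\lambda}.
\]
\end{proposition}

\begin{proof}
Write $z_j=z_{k_jn_j}$, and $e_\lambda(z)=e^{2\pi i(u\nu-vt)}$ for $\lambda=(u,v)$ and $z=(t,\nu)$. If $(k,n)$ is not on the list, then $W(\cdot-z_{kn})$ vanishes on $M$ with all its derivatives, so $\eta_H$ annihilates its smooth multiples.

\medskip\noindent{\it Step 1. The coefficients.}
We have $\pi(z)w=\sum_pc_pe^{2\pi i\nu pT}\delta_{t+pT}$. Insert this in \eqref{eq:coeff}, put $q=p+k$, and apply \eqref{eq:poisson} to $s_p=b_{j,p+k}c_p$:
\begin{align*}
a_{j\lambda}(\pi(z)w)
&=\sum_kr(t-kT)e^{-2\pi iv(t-kT)}\sum_pb_{j,p+k}\,c_p\,\phi\big(u+(k_j-k-p)T\big)e^{2\pi i\nu pT}\\
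&=\frac1T\sum_{k,n}B_j(k,n)\,e^{2\pi i(\nu-n\Omega)(k_j-k)T}\,(We_\lambda)(z-z_{kn}).
\end{align*}
The last sum is locally finite in $z$. Apply $\eta_H$ and use \eqref{eq:spread}. The unlisted pairs drop out, and by \eqref{eq:dual} so do all listed pairs except $(k_j,n_j)$. Thus
\begin{equation}\label{eq:fourier}
T\,a_{j\lambda}(Hw)=\eta_H\big((We_\lambda)(\cdot-z_j)\big).
\end{equation}

\medskip\noindent{\it Step 2. The expansion.}
Let $f,h\in\Sc(\R)$ and $F(z)=\langle\pi(z)f,h\rangle$. The identities $\pi(\lambda)\pi(z)\pi(\lambda)^*=\overline{e_\lambda(z)}\pi(z)$ and $\Tr_{k_jT}\pi(z)\Mo_{n_j\Omega}=\pi(z+z_j)$ give
\[
\langle P_{j\lambda}f,h\rangle=\int W_1(z)F(z+z_j)\,\overline{e_\lambda(z)}\,dz .
\]
The $e_\lambda$, $\lambda\in\Lambda$, form the Fourier basis of the rectangle supporting $W$ and $W_1$, which has area $\beta_1\beta_2/L$. Expand the smooth function $W_1F(\cdot+z_j)$ in this basis and multiply by $W$:
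\[
WW_1\,F(\cdot+z_j)=\frac L{\beta_1\beta_2}\sum_{\lambda\in\Lambda}\langle P_{j\lambda}f,h\rangle\,We_\lambda\qquad\text{in }C^\infty(\R^2).
\]
Now translate by $z_j$, apply $\eta_H$, and sum over $j$. Since unlisted pairs contribute nothing, \eqref{eq:partition} turns the left side into $\eta_H(F)=\langle Hf,h\rangle$. By \eqref{eq:fourier}, the right side becomes $\frac{LT}{\beta_1\beta_2}\sum_{j,\lambda}a_{j\lambda}(Hw)\langle P_{j\lambda}f,h\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Take $r_1=r$ and $\phi_1=\phi$. Since $\widehat\phi$ is real,
\[
\sigma_P(x,\xi)=\int r(t)\phi(x-t)e^{-2\pi it\xi}\,dt=V_\phi r(x,\xi).
\]
For any operator $G$, the symbol of $\Tr_tG\Mo_\nu$ is $e^{2\pi i(x\nu-t\xi-t\nu)}\sigma_G(x-t,\xi+\nu)$. Hence $P_{j\lambda}$ has symbol $\Phi_{j\lambda}$. As $V_\phi r$ is a Schwartz function, any series in the $\Phi_{j\lambda}$ with bounded coefficients converges absolutely, boundedly and locally uniformly. Its sum is therefore the symbol of the corresponding series in the $P_{j\lambda}$. The theorem follows from Proposition~\ref{prop:exact} and \eqref{eq:key}.
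\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the preceding proof, $\widetilde H$ is the case $r_1=r$, $\phi_1=\phi$, $\Lambda'=\Lambda\cap S$ of
\begin{equation}\label{eq:general}
\widetilde H=\frac{LT}{\beta_1\beta_2}\sum_{j=0}^{J-1}\sum_{\lambda\in\Lambda'}a_{j\lambda}(H\widetilde w)\,P_{j\lambda},\qquad\Lambda\cap S\subseteq\Lambda'\subseteq\Lambda .
\end{equation}
We prove \eqref{eq:goal} for every operator of this form. By Proposition~\ref{prop:exact},
\[
H-\widetilde H=\frac{LT}{\beta_1\beta_2}\sum_{j,\lambda}\alpha_{j\lambda}P_{j\lambda},\qquad
\alpha_{j\lambda}=\begin{cases}a_{j\lambda}(Hw)-a_{j\lambda}(H\widetilde w),&\lambda\in\Lambda',\\ a_{j\lambda}(Hw),&\lambda\in\Lambda\setminus\Lambda'.\end{cases}
\]
In the second case $D(\lambda)=0$. So \eqref{eq:key} gives $|\alpha_{j\lambda}|/\mu\le C\epsilon+\rho(D(\lambda))$ in both cases. Apply Lemma~\ref{lem:sum} for each $j$, and let $d$ be the maximum of the $J$ resulting functions.
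\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trunc}]
Choose $r_1,\widehat\phi_1\in C_c^\infty(\R)$ equal to one near $\supp r$ and $\supp\widehat\phi$, respectively. Then $WW_1=W$, so \eqref{eq:partition} holds, and the support assumption holds for large $\beta_1,\beta_2$. It remains to check that \eqref{eq:general} with $\Lambda'=\Lambda$ has the kernel \eqref{eq:kernel}. We have
\[
\kappa_{P_{j\lambda}}(x+t+k_jT,x)=r_1(t)e^{2\pi ivt}\,\phi_1(x-u)\,e^{2\pi in_j\Omega x}.
\]
Insert \eqref{eq:coeff} with $y=H\widetilde w$. The numbers $\langle y,\Tr_{qT}\Mo_v\overline r\rangle$ are bounded by Lemmas~\ref{lem:packet} and \ref{lem:signal}. Hence the sum over $q,u,v$ converges absolutely against Schwartz functions, and we may sum over $v$ and $u$ first. The Fourier series of the compactly supported distribution $r\,y(\cdot+qT)$ and the classical sampling theorem give
\begin{align*}
\sum_{v\in(\beta_2T)^{-1}\Z}\langle y,\Tr_{qT}\Mo_v\overline r\rangle\,r_1(t)e^{2\pi ivt}&=\beta_2T\,r(t)\,y(t+qT),\\
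\sum_{u\in(\beta_1\Omega)^{-1}\Z}\phi\big(u+(k_j-q)T\big)\,\phi_1(x-u)&=\beta_1\Omega\,\phi\big(x+(k_j-q)T\big).
\end{align*}
The constants combine to $LT\cdot T\Omega=T$. Replacing $t$ by $t-k_jT$ in the $j$th term yields \eqref{eq:kernel}.
\end{proof}

\end{document}
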